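\documentclass[pra,aps,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Magnon dispersion in a spinor-dipolar Bose-Einstein condensate beyond the single-mode approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Saito and Kunimi [Phys. Rev. A {\bf 91}, 041603(R) (2015)] showed that the dipole-dipole interaction shifts the magnon dispersion of a weakly dipolar spin-1 condensate.
We treat this shift nonperturbatively within mean-field theory, for arbitrary spin, and derive the spectrum of a harmonically confined slab in closed form in the Thomas-Fermi limit.
For a magnetic field along the wave vector, the band minimum never exceeds $\hbar\omega\sqrt{\gamma/g}$, where $\omega$ is the trap frequency and $\gamma$ and $g$ are the dipolar and density couplings.
The bound is attained in the Thomas-Fermi limit, where the minimum has a density-independent wave number and one quarter of the atomic mass.
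For a field along the tight axis, the spectrum is that of a singular oscillator.
For every tilt strictly between $45^\circ$ and $90^\circ$, the shift changes sign at least twice at strong coupling, although the single-mode approximation makes it positive throughout.
\end{abstract}

\maketitle

A spin-polarized Bose-Einstein condensate (BEC) is a ferromagnet whose spin waves can be created and imaged directly.
Experiments have demonstrated magnon interferometry~\cite{Marti}, magnon condensation~\cite{Fang}, and collective spin modes of chromium~\cite{Lepoutre}.
With contact interactions alone, a mean-field magnon disperses like a free atom~\cite{Ho,Ohmi}, and quantum fluctuations can only make it heavier~\cite{Phuc,Kunimi}.
The magnetic dipole-dipole interaction (MDDI) has been included in theories of spin-wave instabilities~\cite{Lamacraft,Cherng,Kawaguchi10}, spin hydrodynamics~\cite{Kudo}, and trapped modes~\cite{Huhtamaki}.
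These works describe a flattened cloud by freezing its spin structure across the thickness.

Marti {\it et al.} found magnons in an oblate $^{87}$Rb BEC to be a few percent heavier than atoms, and asked how the spectrum crosses over from two to three dimensions~\cite{Marti}.
Saito and Kunimi traced the excess mass to the MDDI~\cite{Saito}.
From simulations of that experiment and a single-mode formula, they found a negative frequency shift for a field along the wave vector and a positive one for a field along the tight axis.
They left the strongly dipolar case open.
For solid films of uniform magnetization the corresponding problem is well understood~\cite{Damon,Kalinikos,Sonin,Li}.
In particular, a thick film has a band of the form $aK^2+b/K^2$ above a constant gap~\cite{Sonin,Li}.
The exact film solutions rely on constant coefficients and sharp surfaces, and a trapped BEC has neither.

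In this paper, we let the magnon choose its transverse profile on the true Gross-Pitaevskii (GP) ground state.
We bound the error of the single-mode formula and determine the tilt angles for which its sign is correct at all couplings.
We then solve the Thomas-Fermi (TF) limit, where that formula fails, for parallel, tilted, and normal fields.
For the parallel field we also obtain a sharp bound on the band minimum that holds at every density.

We consider spin-$F$ atoms of mass $M$ in a field along $\hat z\cos\vartheta+\hat y\sin\vartheta$, with $0\le\vartheta\le\pi/2$, and write $c=\cos\vartheta$ and $s=\sin\vartheta$.
Magnons travel along $z$, so the two geometries of Ref.~\cite{Saito} are $\vartheta=0$ and $\pi/2$.
The trap is a slab, $V=M\omega^2y^2/2$.
For $\vartheta=0$ we also allow a tube, $V=M(\omega_x^2x^2+\omega_y^2y^2)/2$, and then define $\omega^2=\omega_x^2+\omega_y^2$.
The Larmor-averaged MDDI energy is~\cite{Kawaguchi07,Saito}
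\begin{equation}
E_{\rm dd}=\frac{\gamma}{2F}\int d^3r\left(F_\parallel DF_\parallel-\frac12F_+^*DF_+\right).
\end{equation}
Here $\gamma=F\mu_0(g_F\mu_B)^2$, and $F_\parallel$ and $F_+$ are the longitudinal and complex transverse spin densities.
The operator $D$ multiplies each Fourier component by $\cos^2\alpha-1/3$, where $\alpha$ is the angle between its wave vector and the field.

Let the condensate $\Psi=\sqrt n$ occupy the sublevel $m=-F$, with chemical potential $\mu$.
In our geometries $Dn=(s^2-1/3)n$.
Thus $\Psi$ obeys a local GP equation $H_{\rm GP}\Psi=\mu\Psi$ with coupling $g=g_{2F}+F\gamma(s^2-1/3)$, where $g_{2F}$ is the contact coupling for total spin $2F$.
We assume $g_{2F}>F\gamma/3$, so that the density modes are stable.

A magnon is a small amplitude $\psi$ in the sublevel $-F+1$.
Conservation of longitudinal spin decouples it, at linear order, from $\psi^*$ and from the other components.
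It collides with the condensate only in the spin-$2F$ channel.
Using $F_+=\sqrt{2F}\,\psi^*\Psi$ and dropping constant Zeeman energies, we find
\begin{equation}
i\hbar\frac{\partial\psi}{\partial t}=\left[H_{\rm GP}-\mu-\gamma(Dn)-\frac\gamma2\Psi D\Psi\right]\psi .
\end{equation}

We measure lengths in units of $R=\sqrt{2\mu/M\omega^2}$ and define $n_0=\mu/g$, $\eta=\Psi/\sqrt{n_0}$, $\sigma=1-V/\mu$, and
\begin{equation}
\varepsilon=\frac{\hbar\omega}{2\mu},\quad
\beta=\frac\gamma g,\quad
\Lambda=\frac{\beta}{\varepsilon^2}=\frac{2MR^2\gamma n_0}{\hbar^2}.
\end{equation}
From here on, $\nabla$ and $p=-i\nabla$ act on the confined coordinates, and $\nabla^2\sigma=-2$.
The GP equation becomes
\begin{equation}\label{GP}
h\eta=0,\qquad h=\varepsilon^2p^2+\eta^2-\sigma .
\end{equation}
Evaluating it at the maximum of $\eta$ gives $0<\eta\le1$.
It also implies
\begin{equation}\label{ids}
\langle\eta u,h\eta u\rangle=\varepsilon^2\|\eta\nabla u\|^2,\quad
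(h+2\eta^2)\nabla\eta=\eta\nabla\sigma ,
\end{equation}
so that $h\ge0$.

The magnon energies at wave number $K\ge0$ are $E_j(K)=T_K+\mu\lambda_j(k)$, with $T_K=\hbar^2K^2/2M$ and $k=KR$.
Here $\lambda_0\le\lambda_1\le\cdots$ are the eigenvalues of
\begin{equation}\label{A}
A_k=h+\beta\eta\left[\frac{S_k(p)}2-s^2\right]\eta,\quad
S_k=\frac{(cp-sk)^2}{p^2+k^2},
\end{equation}
with $S_k=p^2/(p^2+k^2)$ in the tube.
The quantity of interest is $\hbar\omega_0(K)=E_0(K)-E_0(0)$, or its shift $\Delta(K)=\hbar\omega_0(K)-T_K$.

We begin with the slab at arbitrary coupling.
Equation~(\ref{A}) gives
\begin{equation}\label{diff}
A_k-A_0=-\frac\beta2\eta\,\frac{k^2\cos2\vartheta+kp\sin2\vartheta}{p^2+k^2}\,\eta .
\end{equation}
The single-mode approximation takes the expectation value in the state $\eta$,
\begin{equation}\label{SM}
\Delta_{\rm SM}=-\frac{\gamma n_0\cos2\vartheta}{2\|\eta\|^2}\left\langle\eta^2,\frac{k^2}{p^2+k^2}\eta^2\right\rangle .
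\end{equation}
This is the slab version of Eq.~(6) of Ref.~\cite{Saito}.

Its accuracy depends on the first excited eigenvalue $G$ of $h$.
The corresponding eigenfunction $\chi_1$ is odd and positive for $y>0$, as are $y\eta$ and $-\eta'$.
Projecting $h(y\eta)=-2\varepsilon^2\eta'$ and $(h+2\eta^2)\eta'=-2y\eta$ on $\chi_1$, and using $\eta\le1$, we obtain $G(G+2)\ge4\varepsilon^2$.
The spectrum of $A_k-h$ lies in an interval of length $b=\beta\max(1/2,s^2)$.
In the state $\eta$, the variance of $A_k$ is therefore at most $b^2/4$, and its mean $\bar A$ satisfies $\lambda_1-\bar A\ge G-b$.
Temple's inequality~\cite{RS} states that, for $\bar A<\lambda_1$, the difference $\bar A-\lambda_0$ lies between zero and the variance divided by $\lambda_1-\bar A$.
Applying it at $k$ and at $0$ gives, for $b<G$,
\begin{equation}\label{Temple}
|\Delta-\Delta_{\rm SM}|\le\frac{\mu b^2}{4(G-b)},\quad G\ge\sqrt{1+4\varepsilon^2}-1 .
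\end{equation}
For small $\varepsilon$ and $\Lambda$ the error is thus at most of order $\Lambda\gamma n_0$.

A slab with the central density of Ref.~\cite{Marti} has $\varepsilon\simeq0.13$, $\beta\simeq0.005$, and $\Lambda\simeq0.3$.
At $\vartheta=0$ the bound is then below 0.1~Hz, whereas $\Delta_{\rm SM}$ spans about 2.4~Hz.
The approximation is justified there, but any dipolar gas reaches $\Lambda\gg1$ if it is thick enough.

The sign of the shift can be decided without assuming that $\Lambda$ is small.
For all couplings and all $K>0$,
\begin{equation}\label{sign}
\Delta<0\ \ (0\le\vartheta\le\pi/4),\qquad
\Delta>0\ \ (\vartheta=\pi/2).
\end{equation}
At $\vartheta=\pi/2$ the operator (\ref{diff}) is strictly positive, which gives the second inequality.
For the first, use the normalized positive ground state $\chi_0$ of $A_0$ as a trial function.
The term odd in $p$ averages to zero, and the other term is negative for $\vartheta<\pi/4$.
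At $\vartheta=\pi/4$, $\Delta=0$ would make $\chi_0$ an eigenfunction of $A_k$.
This would require $p(p^2+k^2)^{-1}\eta\chi_0=0$, which is impossible.

The operator (\ref{diff}) has the kernel
\[
-\frac{\beta k}4\,\eta(y)\,e^{-k|y-y'|+2i\vartheta\,{\rm sgn}(y-y')}\,\eta(y'),
\]
so its norm is $O(k)$.
Perturbation theory in $k$ at fixed $\varepsilon$ gives
\begin{equation}\label{cusp}
\Delta=-\tfrac14\gamma n_0\cos2\vartheta\,\langle\eta,\chi_0\rangle^2\,k+O(k^2).
\end{equation}
This is the linear term familiar from films~\cite{Damon,Kalinikos}, with its exact coefficient for the BEC.
For $\vartheta<\pi/4$ it moves the band minimum to $K\ne0$, however weak the MDDI.

We now state the strong-coupling results, in terms of the frequency $\omega_d=\omega\sqrt{\gamma/g}$.
The TF limit means $\varepsilon\to0$ at fixed $\beta$, $\vartheta$, $j$, and trap anisotropy.
The symbol $\kappa$ denotes a fixed positive number.

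For $\vartheta=0$, in a slab or tube of any density,
\begin{equation}\label{bound}
E_0(K)\le T_K+\frac{(\hbar\omega_d)^2}{4T_K},\qquad
\min_KE_0\le\hbar\omega_d .
\end{equation}
This bound is sharp.
In the TF limit with $k=\kappa\varepsilon^{-1/2}$,
\begin{equation}\label{ladder}
E_j(K)=T_K+\nu_j\frac{(\hbar\omega_d)^2}{8T_K}+o(\hbar\omega),
\end{equation}
where $\nu_j=(j+1)(j+2)$ for the slab and $\nu_0=2$ for every tube.
The band minimum approaches
\begin{equation}\label{min}
E_*=\hbar\omega_d\quad\text{at}\quad K_*=\sqrt{M\omega_d/\hbar},
\end{equation}
and the curvature of the limiting band there corresponds to the mass $M/4$.
None of these quantities depends on the density.
By contrast, the $K=0$ magnon is expelled to the surface, with
\begin{equation}\label{gap}
C^{-1}\mu\varepsilon^{2/3}\le E_0(0)\le C\mu\varepsilon^{2/3}.
\end{equation}
Here and below, $C$ denotes positive constants independent of $\varepsilon$.
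Since $A_k\ge0$, we have $|\Delta|\le E_0(0)$.
At fixed $k>0$, Eq.~(\ref{SM}) therefore overestimates the shift by a factor that diverges at least as $\Lambda^{1/3}$.

For $0<\vartheta<\pi/2$ and $k=\kappa\varepsilon^{-2/3}$, the slab spectrum is
\begin{equation}\label{tilt}
E_j=-\gamma n_0s^2+\frac{T_K}{c^2}+(2j+1)\frac{\gamma n_0sc^2}{\sqrt2\,KR}+o(\mu\varepsilon^{2/3}).
\end{equation}
The lowest of these curves has its minimum at $(KR)^3=\Lambda sc^4/\sqrt8$, with mass $Mc^2/3$.

For $\vartheta=\pi/2$, the gap is $E_0(0)=-\gamma n_0+\hbar\omega_d/2+o(\hbar\omega)$.
At $k=\kappa\varepsilon^{1/2}$, the ratio $\omega_0(K)/\omega_d$ tends to the root $w\in(0,1)$ of
\begin{equation}\label{delta}
\frac{w\,\Gamma(\frac12-\frac w2)}{\Gamma(1-\frac w2)}=\frac\pi4\Lambda^{1/4}KR .
\end{equation}
At fixed $k>0$, the levels $E_{2j}$ and $E_{2j+1}$ both equal
\begin{equation}\label{normal}
-\gamma n_0+\hbar\omega_d\left(2j+1+\tfrac12\sqrt{1+2K^2R^2}\right)+o(\hbar\omega).
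\end{equation}
Thus $\omega_0$ first rises steeply to $\omega_d$ and then follows $\omega_d(1+\sqrt{1+2K^2R^2})/2$.
At small $KR$, the latter curve has the mass $M/\sqrt\Lambda$.

The crossover to three dimensions is completed at $k=\kappa/\varepsilon$, where for every $\vartheta$
\begin{equation}\label{bulk}
\lambda_0\to\lambda_{\rm b}\equiv\min_P\left\{P^2+\beta\left[\tfrac12S_\kappa(P)-s^2\right]\right\}
\end{equation}
in the slab.
For $\vartheta=\pi/2$ this gives the soundlike law $\omega_0=K\sqrt{\gamma n_0/M}$ for $T_K\le\gamma n_0/2$, and $\hbar\omega_0=T_K+\gamma n_0/2$ beyond.

To derive these results, we start with Eq.~(\ref{bound}).
We take the scalar product of the second identity in Eq.~(\ref{ids}) with $\nabla\eta$.
Since $h\ge0$,
\[
\tfrac12\|\nabla(\eta^2)\|^2\le\tfrac12\int\nabla(\eta^2)\cdot\nabla\sigma=\|\eta\|^2 .
\]
At $\vartheta=0$ we have $S_k\le p^2/k^2$.
The trial function $\eta$ thus gives $\lambda_0\le\beta/k^2$, which is Eq.~(\ref{bound}).

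The TF limit requires control of the condensate edge, a layer of width $\varepsilon^{2/3}$~\cite{Dalfovo,Gallo}.
Let $\rho=\max(\sigma,0)$.
For small $\varepsilon$ and any fixed $L>0$,
\begin{align}
|\eta^2-\rho|&\le C\varepsilon^{2/3}&&\text{everywhere},\label{P1}\\
\eta^2&\ge\varepsilon^{2/3}/C_L&&\text{for }\sigma\ge-L\varepsilon^{2/3},\label{P2}\\
|\eta-\sqrt\rho|&\le C\varepsilon^2&&\text{for }|y|\le\tfrac12\text{ (slab)},\label{P3}
\end{align}
where $C_L$ depends on $L$.

For Eq.~(\ref{P1}), take a ball of radius $r=\varepsilon^{2/3}$.
Let $\varphi$ be its lowest Dirichlet eigenfunction, with maximum 1 at the center.
At the maximum of $\eta\varphi$ we have $\nabla^2\eta/\eta\le C/(r\varphi)^2$, so Eq.~(\ref{GP}) gives $(\eta\varphi)^2\le\rho+C\varepsilon^2/r^2$ there.
At the minimum of $\eta/\varphi$ we have $\nabla^2\eta/\eta\ge-C/r^2$, so $(\eta/\varphi)^2\ge\eta^2\ge\sigma-C\varepsilon^2/r^2$ there.
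These two extrema bound $\eta$ at the center from above and below.
Since $\rho$ varies by $O(r)$ over the ball, Eq.~(\ref{P1}) follows.

In any layer $|\sigma|\le L'r$, Eqs.~(\ref{GP}) and (\ref{P1}) give $|\nabla^2\eta|\le C_{L'}\eta/r^2$.
By Harnack's inequality~\cite{GT}, the positive function $\eta$ then changes by a bounded factor over a distance $r$.
A bounded number of such steps reaches points where Eq.~(\ref{P1}) ensures $\eta^2\ge r$, which proves Eq.~(\ref{P2}).

For Eq.~(\ref{P3}), the difference $a=\eta-\sqrt\rho$ satisfies
\[
-\varepsilon^2a''+\eta(\eta+\sqrt\rho)a=\varepsilon^2(\sqrt\rho)''
\]
on $|y|\le3/4$, where $\eta(\eta+\sqrt\rho)\ge1/2$.
The maximum principle bounds $|a|$ by $C\varepsilon^2+\cosh(y/2\varepsilon)/\cosh(3/8\varepsilon)$, as required.

We also use a standard consequence of the min-max principle.
Let $Q_\varepsilon\ge0$ and $Q$ be quadratic forms with discrete spectra, and suppose that two conditions hold as $\varepsilon\to0$.

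(L) Every normalized sequence with bounded $Q_\varepsilon$ has a subsequence converging in $L^2$ to some $\chi$ with $Q[\chi]\le\liminf Q_\varepsilon$.

(U) Every $\chi$ in a dense subspace of the form domain of $Q$ is the limit of trial functions, linear in $\chi$, with $\limsup Q_\varepsilon\le Q[\chi]$.

Then the $j$th eigenvalue of $Q_\varepsilon$ tends to that of $Q$.
Indeed, (U) supplies a $(j+1)$-dimensional trial space for $Q_\varepsilon$.
Condition (L), applied to the span of the lowest $j+1$ eigenfunctions of $Q_\varepsilon$, supplies one for $Q$.

Consider $\vartheta=0$ and $k=\kappa\varepsilon^{-1/2}$.
We set $Q_\varepsilon[\chi]=2k^2\langle\chi,A_k\chi\rangle/\beta$.
Completing the square in Fourier space gives
\begin{equation}\label{Q}
Q_\varepsilon=\frac{2k^2}\beta\langle\chi,h\chi\rangle+\min_\phi\left(k^2\|\eta\chi-\phi\|^2+\|\nabla\phi\|^2\right).
\end{equation}
We show that the limit is $Q[\chi]=\|\nabla(\sqrt\rho\chi)\|^2$ on the region $\sigma>0$, with $\sqrt\rho\chi=0$ on its boundary.
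Writing $\chi=\sqrt\rho\,u$, the eigenvalue equation for $Q$ is
\begin{equation}
-\nabla^2(\rho u)=\nu u .
\end{equation}
This operator is symmetric with weight $\rho$ and does not raise the degree of a polynomial.
It therefore has a complete set of polynomial eigenfunctions, as happens for density modes~\cite{Stringari,Santos}.
In the slab, comparing leading coefficients gives $\nu_j=(j+1)(j+2)$, and $u$ is the Gegenbauer polynomial $C_j^{3/2}(y)$.
In both geometries the nodeless solution $u=1$ is the nondegenerate ground state, with $\nu_0=2$.

For (U), take a polynomial $u$, cut it off smoothly outside the cloud, and choose $\chi=\eta u$ and $\phi=\rho u$.
The first term of Eq.~(\ref{Q}) is $O(\varepsilon)$ by Eq.~(\ref{ids}).
The second is $O(\varepsilon^{1/3})$ by Eq.~(\ref{P1}), and the third is $Q$.

For (L), we must show that no weight escapes to the edge.
Let $\|\chi\|=1$ and $Q_\varepsilon[\chi]\le C$.
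The minimizing $\phi$ then obeys
\begin{equation}\label{apriori}
\langle\chi,h\chi\rangle+\|\eta\chi-\phi\|^2\le C\varepsilon,\qquad\|\nabla\phi\|\le C.
\end{equation}
Denote by $N(\cdot)$ the weight of $|\chi|^2$ in a region.
The potential in $h$ is at least $\max(-\sigma,0)-C\varepsilon^{2/3}$, so for $t>0$
\begin{equation}\label{out}
N(\sigma<-t)\le C\varepsilon^{2/3}/t .
\end{equation}
We take $t=d\equiv\sqrt\varepsilon$ and use Eqs.~(\ref{P1}) and (\ref{apriori}) to find $\int_{\sigma<-d}|\phi|^2\le C\varepsilon^{5/6}$.

Let $I(\sigma)$ be the integral of $|\phi|^2$ over a level set of $\sigma$, which is a sum over two points in the slab.
The last estimate gives $I\le C\varepsilon^{1/3}$ on some level between $-2d$ and $-d$.
Integrating $\nabla\phi$ radially from that level and applying the Schwarz inequality, we obtain
\begin{equation}
I(\sigma)\le C(\varepsilon^{1/3}+|\sigma|),\qquad-d\le\sigma\le\tfrac12 .
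\end{equation}
Hence $\int_{|\sigma|<d}|\eta\chi|^2\le C\varepsilon^{5/6}$, and Eq.~(\ref{P2}) gives
\[
N(-L\varepsilon^{2/3}<\sigma<d)\le CC_L\varepsilon^{1/6}.
\]
For $\sigma>d$ we have $\eta^2\ge\sigma/2$, and so $|\chi|^2\le4(|\eta\chi-\phi|^2+|\phi|^2)/\sigma$.
For fixed $\delta\le1/2$ this yields
\[
N(d<\sigma<\delta)\le C(\varepsilon^{1/2}+\varepsilon^{1/3}|\ln\varepsilon|+\delta).
\]
The remaining outer weight is at most $C/L$ by Eq.~(\ref{out}).
Since $L$ is arbitrary, $\limsup N(\sigma<\delta)\le C\delta$.

Now $\phi$ is bounded in $H^1$.
A subsequence converges weakly in $H^1$, and locally in $L^2$, to a function $\phi_0$ that vanishes for $\sigma<0$.
On each region $\sigma>\delta$, $\chi$ converges to $\phi_0/\sqrt\rho$.
The edge estimate extends this convergence to the whole space.
Finally, $\|\nabla\phi_0\|^2\le\liminf Q_\varepsilon$.
This proves (L) and Eq.~(\ref{ladder}).

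Because $\lambda_0$ decreases with $k$, the convergence $E_0/(\mu\varepsilon)\to\kappa^2+\beta/\kappa^2$ is locally uniform in $\kappa$.
The same monotonicity excludes a lower minimum at small $\kappa$, and $E_0\ge T_K$ excludes one at large $\kappa$.
This proves Eq.~(\ref{min}).

For Eq.~(\ref{gap}), note that $h\ge0$ implies $A_0\ge t(\eta^2-\sigma)+\beta\eta^2/2$ for $0<t<1$.
For $\sigma<-\varepsilon^{2/3}$ the right-hand side exceeds $t\varepsilon^{2/3}$.
Elsewhere it exceeds $(\beta/2C_1-Ct)\varepsilon^{2/3}$, by Eqs.~(\ref{P1}) and (\ref{P2}).
A small fixed $t$ gives the lower bound.
The upper bound follows from the trial function $\varphi$ centered on the edge.

For $\vartheta>0$ the magnon is instead trapped at the center of the slab.
We write
\[
A_k+\beta s^2=\varepsilon^2p^2+v+\tfrac12\beta\eta S_k\eta\ge0,
\]
where $v=\eta^2-\sigma+\beta s^2(1-\eta^2)$.
By Eq.~(\ref{P3}), $v=\beta s^2y^2+O(\varepsilon^2)$ for $|y|\le1/2$.
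By Eq.~(\ref{P1}), $v\ge y^2/C$ elsewhere.
We substitute $\chi=\ell^{-1/2}e^{ip_0y}f(Y)$ with $Y=y/\ell$, and divide the energy by $\ell^2$:
\begin{align}\label{Q2}
Q_\varepsilon={}&\int\ell^{-2}v|f|^2dY+\int{\cal T}(P)|\hat f|^2dP\nonumber\\
&+\frac\beta2\int{\cal S}(P)|\widehat{\eta f}|^2dP .
\end{align}
The hat denotes the unitary Fourier transform in $Y$.
The multipliers are ${\cal T}=(\varepsilon/\ell)^2(p_0+P/\ell)^2$ and ${\cal S}=\ell^{-2}S_k(p_0+P/\ell)$.

For a tilted field and $k=\kappa\varepsilon^{-2/3}$, we choose $\ell=k^{-1/2}$ and $p_0=k\tan\vartheta$, which aligns the total wave vector with the field.
Then
\begin{align}
{\cal T}&=\kappa^3(\tan\vartheta+\ell P)^2\to\kappa^3\tan^2\vartheta,\nonumber\\
{\cal S}&=\frac{c^2P^2}{1+(\tan\vartheta+\ell P)^2}\to c^4P^2 .
\end{align}
For the normal field we choose $\ell=\sqrt\varepsilon$ and $p_0=0$, so that ${\cal T}=P^2$ and ${\cal S}=k^2/(P^2+\varepsilon k^2)$.
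This tends to $k^2/P^2$ at fixed $k$, and to $\pi\kappa\delta(P)$ at $k=\kappa\sqrt\varepsilon$.
In each case, $Q$ is obtained from Eq.~(\ref{Q2}) by inserting these limits and replacing $\eta$ by 1 and $\ell^{-2}v$ by $\beta s^2Y^2$.

To verify (L), observe that bounded $Q_\varepsilon$ implies $\|Yf\|\le C$, and hence $\|\eta f-f\|\to0$.
Large momenta are controlled by ${\cal T}$ for the normal field, and by ${\cal S}\ge\min(P^2,k)/C$ for the tilted field.
A sequence with uniformly small tails in both position and momentum has an $L^2$-convergent subsequence~\cite{RS}.
Fatou's lemma then gives (L) for all terms with pointwise limits.
For the $\delta$ function, $\|Yf\|\le C$ also gives convergence of $\eta f$ in $L^1$.
Thus $\widehat{\eta f}$ converges uniformly to a continuous function, and this term converges as well.

For (U), take $f$ in the Schwartz class.
In the $k^2/P^2$ case we require $\hat f$ to vanish near $P=0$.
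Such functions are dense in the form domain, because a cutoff at $|P|\sim\delta$ costs at most a constant times the contribution of $|P|\lesssim\delta$ to $Q$.
We use the trial function $f_\varepsilon=\zeta f/\sqrt\rho$, where $\zeta(y)$ is smooth, equals 1 near the origin, and is supported in $|y|<1/2$.
Then $f_\varepsilon\to f$ in the Schwartz class, and $\|\eta f_\varepsilon-f\|=O(\varepsilon^2)$ by Eq.~(\ref{P3}).
Since ${\cal S}\le1/\varepsilon$, we may replace $\eta f_\varepsilon$ by $f$ in Eq.~(\ref{Q2}), and each term converges to its counterpart in $Q$.

It remains to diagonalize $Q$.
For the tilted field it is the oscillator $\kappa^3\tan^2\vartheta+\beta s^2Y^2+\beta c^4P^2/2$.
Its levels $\kappa^3\tan^2\vartheta+(2j+1)\beta sc^2/\sqrt2$ give Eq.~(\ref{tilt}).
For the normal field at fixed $k$ it is
\begin{equation}
-\beta\frac{d^2}{dP^2}+P^2+\frac{\beta k^2}{2P^2}.
\end{equation}
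On each half line this is a radial oscillator with $l(l+1)=k^2/2$.
Its levels $\sqrt\beta(4j+2l+3)$ give Eq.~(\ref{normal}).

With the $\delta$ barrier, the substitution $P=\beta^{1/4}X$ gives $\sqrt\beta[-\partial_X^2+X^2+\tau\delta(X)]$, where $\tau=\pi\Lambda^{1/4}k/2$.
This is a known solvable problem~\cite{Busch}.
Its ground state is the parabolic cylinder function $D_w(\sqrt2|X|)$, with eigenvalue $\sqrt\beta(2w+1)$.
The jump condition $2\sqrt2D_w'(0)=\tau D_w(0)$ is Eq.~(\ref{delta}).
The case $\tau=0$ gives $E_0(0)$.

For Eq.~(\ref{bulk}), fix $\delta>0$.
By Eq.~(\ref{P1}) there is a smooth $\theta(y)$, independent of $\varepsilon$ and with bounded derivative, such that $|\eta-\cos\theta|<\delta$ for small $\varepsilon$.
We combine $h\ge\varepsilon^2p^2-C\varepsilon^{2/3}$ with the localization identity
\[
p^2=\cos\theta\,p^2\cos\theta+\sin\theta\,p^2\sin\theta-\theta'^2
\]
to obtain $A_k\ge\lambda_{\rm b}\cos^2\theta-C\delta-o(1)$.
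The choice $P=0$ shows that $\lambda_{\rm b}\le0$, so $\liminf\lambda_0\ge\lambda_{\rm b}$.
The matching upper bound follows from $e^{iPy/\varepsilon}f(y)$, with the minimizing $P$ and a smooth $f$ supported in $|y|<\delta$.

We can now show that Eq.~(\ref{sign}) lists all the angles at which the sign of the shift is fixed.
Let $\pi/4<\vartheta<\pi/2$, for which $\Delta_{\rm SM}>0$ at every $K>0$.
At small $K$, $\Delta>0$ by Eq.~(\ref{cusp}).
As $K\to\infty$ at fixed $\varepsilon$, $S_k$ tends boundedly and pointwise to $s^2$.
Since $h$ has a compact resolvent, $\lambda_0$ tends to the lowest eigenvalue of $A_0+\beta(s^2-c^2)\eta^2/2$, and again $\Delta>0$.

In between, Eq.~(\ref{tilt}) gives $\lambda_0\to-\beta s^2$ at $k=\varepsilon^{-2/3}$.
On the other hand, $h\ge0$ and $\eta\le1$ give $\lambda_0(0)\ge-\beta(s^2-c^2/2)$.
At this wave number, therefore,
\begin{equation}
\Delta\le-\tfrac12\gamma n_0\cos^2\vartheta+o(\mu),
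\end{equation}
and $\Delta$ changes sign at least twice for small $\varepsilon$.
The magnon gains energy by turning its wave vector out of the plane and along the field, which a frozen transverse profile cannot do.

The band (\ref{ladder}) is the most accessible of these predictions.
At $\vartheta=0$, both the normalized state $\eta$ and the lowest mode have $Q_\varepsilon\le2$.
By (L), both converge to the ground state of $Q$, so their overlap tends to unity.
A spin rotation that is uniform across the cloud, as in Ref.~\cite{Marti}, therefore excites only the lowest band in the TF limit when $K\sim K_*$.
The $K=0$ component is not an eigenmode and should be replaced as the interferometric reference by a second nonzero wave number.
According to Eq.~(\ref{ladder}), the beat frequency between $K_1$ and $K_2$ vanishes when $K_1K_2=K_*^2$.

The band also governs acceleration in a weak field gradient, provided that the packet follows it adiabatically.
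At $\vartheta=0$, $S_k$ is concave in $k^{-2}$, and hence so is $\lambda_0$.
The limit (\ref{ladder}) may thus be differentiated once, giving the group velocity
\begin{equation}
v_g=\frac{\hbar K}{M}\left(1-\frac{K_*^4}{K^4}\right).
\end{equation}
A packet imprinted below $K_*$ moves against its wave vector.
A packet imprinted at $K_*$ is at rest and initially accelerates four times as fast as a free atom under the same force.

In conclusion, we have determined the dipolar magnon shift beyond the single-mode approximation.
The two signs found in Ref.~\cite{Saito} hold in a slab at every coupling, but the single-mode sign fails at strong coupling for all tilts strictly between $45^\circ$ and $90^\circ$.
In the TF limit, the spectrum is given by Eqs.~(\ref{ladder}) and (\ref{tilt})--(\ref{bulk}).
For a parallel field, $\hbar\omega\sqrt{\gamma/g}$ is the best possible density-independent upper bound on the band minimum.
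These results concern linear excitations of the Larmor-averaged GP equation, and do not include dipolar relaxation, quantum fluctuations, or confinement along $z$.

At the density and thickness of the $^{87}$Rb experiment, the scaling $\Lambda\propto MFg_F^2$ gives $\Lambda\simeq9$, 20, and 30 for $^{52}$Cr, $^{168}$Er, and $^{164}$Dy.
A rubidium cloud of the same density and ten times the thickness also has $\Lambda\simeq30$.
We have not established convergence rates, and corrections to the limiting spectra may be sizable at these values, since $K_*R$ grows only as $\Lambda^{1/4}$.
Equations~(\ref{sign}), (\ref{cusp}), and (\ref{bound}) apply to these cases without taking the TF limit.

\end{document}
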